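# Optimal Delay Violation Probability for Short Packets Sent through Queues and Noisy Channels with Stop Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Packets arrive at a single-server queue according to a Bernoulli process and are sent over a memoryless channel with a variable-length stop-feedback (VLSF) code. Devassy *et al.* bounded from above the probability that a packet is late or wrong. We compute this probability exactly for every code. For a fixed mean number of arrivals per deadline, we then find its asymptotic minimum over all VLSF codes. Outside light traffic and one exceptional operating point, this determines the largest admissible payload to within a bounded number of bits. The key step is a new converse: VLSF codes with mean length $N$ and error probability $\epsilon$ carry at most $NC/(1-\epsilon)-\log N+O(1)$ nats. It matches the achievability bound of Polyanskiy, Poor, and Verdú, and it holds for the binary-input AWGN channel and for every discrete memoryless channel with positive transition probabilities. For the binary-input AWGN channel, the asymptotic gap between our bounds on the code size is below $0.09$ bit.

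**Index Terms.** Delay violation probability, HARQ, stop feedback, converse bounds, low-latency communications.

## I. Introduction

A packet in a low-latency link is useful only if it is decoded correctly before its deadline. These two requirements compete. A receiver that asks for more redundancy makes fewer undetected errors, but it also holds up the packets waiting in the queue.

Devassy, Durisi, Ferrante, Simeone, and Uysal [1] captured both effects in one metric, the steady-state delay violation probability. They bounded it by the sum of the undetected error probability and the tail of the delay of a bulk of packets, whose generating function they derived [1, Thm. 1]. They evaluated the bound for random codes with threshold decoding [1, Thm. 4].

This leaves open the true value of the metric, and how far another code could lower it. The second question requires knowing how much time *any* stop-feedback code must spend to make its decisions reliable. That was unknown even without a queue.

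*Related Work:* Let $M^*(N,\epsilon)$ be the largest size of a VLSF code with mean length $N$ and error probability $\epsilon$. For a discrete memoryless channel (DMC) of capacity $C$, Polyanskiy, Poor, and Verdú [2] proved
$$\frac{NC}{1-\epsilon}-\log N+O(1)\le \log M^*(N,\epsilon)\le \frac{NC}{1-\epsilon}+O(1).\tag{1}$$
Let $C_1$ be the largest divergence between two rows of the channel matrix, and suppose it is finite. Yavas [3] showed that with *full* feedback the second term is $-(C/C_1)\log N+o(\log N)$, matching a construction of Yavas and Tan [4]. His converse also gives the best previous asymptotic upper bound for stop feedback. Since $C<C_1$, it does not meet (1), and closing this gap is stated as an open problem in [3].

Nonasymptotic VLSF converses based on hypothesis testing appear in [5], [6], and refined stopping rules in [6], [7]. Forney [8] introduced the comparison of a codeword with the summed likelihood of its rivals, and obtained an achievable decision-feedback exponent. Random-coding exponents for stop feedback are studied in [9]. On the queuing side, recent work such as [10] models the delay violation probability of specific HARQ systems.

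*Contributions:*

- We replace the upper bound of [1] by an exact expression (Theorem 1). This step uses standard discrete-time queuing methods [11].
- We determine the minimum delay violation probability over all VLSF codes up to $O(1/d_0)$, where $d_0$ is the deadline (Theorem 2). The optimal payload follows up to $O(1)$ bits (Corollary 1).
- We prove a nonasymptotic converse for stop feedback (Theorem 3). It shows that the lower bound in (1) is tight, for the class of channels in [3] and for the binary-input AWGN (bi-AWGN) channel. It also covers vanishing error probabilities (Theorem 4).
- We improve the achievability bound in (1) and locate its constant term within a short explicit interval (Theorem 4).

*Notation:* Logarithms are natural, $[x]^+=\max(x,0)$, and $[z^i]F(z)$ is the coefficient of $z^i$ in $F$. We abbreviate probability generating function as PGF. Ville's inequality states that a nonnegative supermartingale with initial mean $m$ ever reaches $y>0$ with probability at most $m/y$.

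## II. System Model

The channel is memoryless, with a finite input alphabet, an arbitrary output alphabet, output laws $P_x$, and capacity $C>0$. Let $P_X$ achieve capacity and let $Q$ be its output law. Then $D(P_x\|Q)\le C$ for all $x$, with equality on the support of $P_X$. We assume throughout that, for some constant $K$,
$$0<f_x:=\frac{dP_x}{dQ}\le K\qquad\text{for all }x.\tag{2}$$
This holds for every DMC with $C_1<\infty$. It holds for the bi-AWGN channel with $K=2$.

**Definition 1.** A VLSF code with frame size $n$ and $M$ messages consists of:

1. common randomness $U$, independent of the uniform message $J$;
2. infinite codewords $x_1(j),x_2(j),\dots$, which may depend on $U$;
3. a number of frames $\tau\ge0$ with finite mean, which is a stopping time with respect to $U$ and the received frames;
4. an estimate $\hat J$ computed from $U$ and $Y^{n\tau}$.

We write $T=n\tau$, $\ell=\log M$, and $\mathcal G=\{\hat J=J\}$.

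The queue is the frame-synchronous queue of [1]. In each channel use, a packet of $k$ bits arrives independently with probability $\lambda\in(0,1)$, and $M=2^k$. Packets join a first-come first-serve queue at the end of their arrival frame. Each is sent by an independent use of the same code. The code is *stable* if $\rho:=\lambda\,\mathbb E[T]<1$.

Let $D_m$ be the number of frames from the moment packet $m$ joins the queue to the end of its service. For a deadline of $d_0$ channel uses,
$$P_{\rm dv}=\limsup_{m\to\infty}\bigl(1-\mathbb P[D_m<d_0/n,\ \hat J_m=J_m]\bigr).\tag{3}$$
Let $P^*_{\rm dv}$ be the infimum of (3) over stable codes with given $n$ and $k$.

## III. Steady-State Delay Violation Probability

### A. Exact Value for a Given Code

Put $G_\tau(z)=\mathbb E[z^\tau]$, $G_{\rm c}(z)=\mathbb E[z^\tau 1_{\mathcal G}]$, and $\alpha(z)=1-\lambda+\lambda G_\tau(z)$.

**Theorem 1.** For every stable code, the limit in (3) exists. With $d=\lceil d_0/n\rceil$,
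$$P_{\rm dv}=1-(1-\rho)\,[z^{d-1}]\left(\frac{G_{\rm c}(z)}{\alpha(z)^n-z}\cdot\frac1n\sum_{i=0}^{n-1}\alpha(z)^i\right).\tag{4}$$

*Proof:* See Appendix A.

This removes both relaxations made in [1], namely the union bound and the replacement of packet delay by bulk delay.

### B. The Optimum over All Codes

We fix $n$ and $a=\lambda d_0>0$, and let $d_0\to\infty$. For $q\in[0,1]$ and $s\in(0,1)$, put $y_i=1-(i+1)s$ and
$$\psi(q,s)=q(1-aqs)\sum_{i\ge0:\ y_i>0}\frac{(-aqy_i)^i}{i!}\,e^{aqy_i},\qquad \Phi(s)=\max_{0\le q\le 1}\psi(q,s).\tag{5}$$
When $aqs<1$, $\psi(q,s)$ is the probability of being served within unit time in an $M/D/1$ queue with arrival rate $a$ and service time $s$, where each packet is admitted with probability $q$.

**Theorem 2.** Let $\mathcal I\subset(0,1)$ be a compact interval, and set
$$s_0=\frac{k\log 2+\log d_0}{Cd_0}.$$
Uniformly over all $k$ with $s_0\in\mathcal I$,
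$$P^*_{\rm dv}\ge 1-\Phi(s_0)-O(1/d_0).\tag{6}$$
If $1/2\notin\mathcal I$, then
$$P^*_{\rm dv}=1-\Phi(s_0)+O(1/d_0).\tag{7}$$
If $1/2\in\mathcal I$, then (7) holds with error $O(d_0^{-1/2})$.

*Proof:* See Appendix D.

The optimum is attained, to this accuracy, by discarding a fraction $1-q$ of the packets and sending the rest with a threshold decoder. In particular, whenever $q=1$ maximizes (5), the code used in [1] is optimal up to the stated error.

The function $\Phi$ is continuous and strictly decreasing, from $1$ to $\Phi_1:=\max_q q(1-aq)$ (Lemma 6). Hence for $0<\epsilon<1-\Phi_1$ there is a unique $\theta\in(0,1)$ with $\Phi(\theta)=1-\epsilon$. For $\epsilon\le1/2$, the condition $\epsilon<1-\Phi_1$ is simply $\epsilon<\lambda d_0$.

**Corollary 1.** Let $0<\epsilon<1-\Phi_1$, and let $k^*$ be the largest payload for which some stable code has $P_{\rm dv}\le\epsilon$. If $\theta\ne1/2$, then
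$$k^*\log2=\theta Cd_0-\log d_0+O(1).\tag{8}$$
If $\theta=1/2$, the upper bound in (8) still holds, and the lower bound holds with error $O(\sqrt{d_0})$.

*Proof:* See Appendix D.

## IV. A Converse for VLSF Codes

Let $Y_1,Y_2,\dots$ be the outputs that would be observed if codeword $J$ were sent forever. Define
$$L_t(j)=\prod_{i\le t}f_{x_i(j)}(Y_i),\qquad I_t=\log L_t(J),\qquad t_0=\Bigl\lfloor\frac{\ell}{4\log K}\Bigr\rfloor .$$
A threshold decoder reaches error probability $1/w$ by waiting for an information density of $\ell+\log w$. The next theorem shows that no code can wait much less.

**Theorem 3.** There are constants $c_0,c_1>0$, depending only on the channel, such that for every VLSF code and every $w$ with $2\le w\le M^{c_0}$,
$$\mathbb E\bigl[[\ell+\log w-I_T]^+1_{\mathcal G}\bigr]\le 6+c_1\,\mathbb E[T]\Bigl(\frac{\log w}{\ell}\Bigr)^2+w\,\mathbb P[\mathcal G^c,\ T>t_0].\tag{9}$$

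*Proof:* See Appendix B.

The proof shows that the average likelihood ratio of the *incorrect* codewords cannot be small when the decoder stops. Ville's inequality gives this for the average over all codewords, but the correct codeword may dominate that average. We therefore add a little noise to the outputs, which suppresses the correct codeword. We then evaluate the likelihoods as if the channel were slightly better than it is. The better channel is chosen so that every likelihood keeps its conditional mean.

Noise operators have been used in converses before, for example through reverse hypercontractivity [12]. Here we invert the operator instead.

Recall that $M^*(N,\epsilon)$ is the largest $M$ for which some code has $\mathbb E[T]\le N$ and $\mathbb P[\mathcal G^c]\le\epsilon$. Put
$$r_K=\frac{K\log K}{K-1},\qquad \omega(K)=r_K-1-\log r_K .$$

**Theorem 4.**

(a) Fix $n$ and $\bar\epsilon<1$. Uniformly in $N\ge1$ and $0<\epsilon\le\bar\epsilon$,
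$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\log\Bigl(N+\frac1\epsilon\Bigr)+O\Bigl(1+\frac{\log^2(1/\epsilon)}{N}\Bigr).\tag{10}$$

(b) Let $n=1$, fix $\epsilon\in(0,1)$, and put $N'=NC/(1-\epsilon)$. As $N\to\infty$,
$$N'-\log N'-\omega(K)-o(1)\le\log M^*(N,\epsilon)\le N'-\log N'+o(1).\tag{11}$$

*Proof:* See Appendix C.

Together with [3], this shows that on a DMC with $C_1<\infty$ and for fixed $\epsilon$, stop feedback loses $(1-C/C_1)\log N+o(\log N)$ nats against full feedback. Taking $\epsilon=e^{-EN}$ in (10) gives the rate $C-E+O(E^2)$. So the stop-feedback reliability function has slope $-1$ at capacity, the slope of Forney's bound [8]. Finally, $\omega(K)\to0$ as $K\to1$, so the upper bound in (11) cannot be lowered by a constant that is independent of the channel.

## V. Examples

*bi-AWGN channel:* For inputs $\pm\sqrt{\rm snr}$ and unit noise variance, $f_x(y)=1+\tanh(xy)$, so $K=2$. The asymptotic gap in (11) is $\omega(2)\approx0.060$ nats, or $0.086$ bit, at every SNR.

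*Binary symmetric channel:* For crossover probability $0.11$, the converse of [3] gives a penalty of about $0.21\log N$. The true penalty is $\log N$.

*Discarding packets:* For $s>1/2$, (5) reads $\psi(q,s)=q(1-aqs)e^{aq(1-s)}$. With $a=1$ and $s=0.8$, serving every packet gives $\psi\approx0.244$. Discarding one third of them gives $\psi\approx0.355$.

## VI. Scope of the Results

Some assumption like (2) is needed, because the erasure channel has no logarithmic penalty [13]. We do not settle the general DMC with zero transition probabilities.

Corollary 1 does not cover the light-traffic range $\epsilon\ge1-\Phi_1$. It is also not tight at $\theta=1/2$, where the $M/D/1$ waiting-time distribution has a kink. The constants in Theorems 2 and 3 are not optimized for small payloads.

## VII. Conclusion

We determined the delay violation probability of every VLSF code, and its asymptotic minimum over all codes. Making decisions reliable costs $\log d_0$ nats per packet. No stop-feedback code avoids this cost, and threshold decoding with random discarding pays it to within a constant.

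## Appendix A: Proof of Theorem 1

Let $B_t$ be the number of frames needed by all packets arriving in frame $t$. Let $W_t$ be the unfinished work, in frames, just before these packets join the queue. The $B_t$ are i.i.d., with PGF $\alpha(z)^n$ and mean $\rho<1$, and
$$W_{t+1}=[W_t+B_t-1]^+.$$
This chain is positive recurrent. Taking PGFs in the recursion shows that its stationary version $W_{\rm d}$ has PGF
$$\frac{(1-\rho)(1-z)}{\alpha(z)^n-z}.\tag{12}$$

A packet arriving in channel use $i+1$ of frame $t$ has delay $W_t+H+\tau$. Here $H$ is the work brought by the first $i$ channel uses of the frame, with PGF $\alpha(z)^i$. The variables $W_t$ and $H$, the arrival event, and the packet's own pair $(\tau,\mathcal G)$ are independent. By the ergodic theorem, the long-run fraction of correct and timely packets is
$$\mathbb P[W_{\rm d}+H+\tau\le d-1,\ \mathcal G],\tag{13}$$
with $i$ uniform on $\{0,\dots,n-1\}$.

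The packet sequence regenerates whenever a packet arrives in the first channel use of a frame with $W_t=0$. The cycles have finite mean and can consist of one packet. Hence the probability in (3) converges to (13). Multiplying the generating functions and dividing by $1-z$ gives (4). ∎

## Appendix B: Proof of Theorem 3

### 1. Preliminaries

Let $\mathbb Q$ be the law under which the outputs are i.i.d. with law $Q$ and independent of $U$. Put
$$R_t=\sum_{j\ne J}\frac{L_t(j)}{L_t(J)},\qquad \mathcal L=\{T>t_0\},\qquad \pi=\mathbb Q[\mathcal L].$$
Given $U$ and $J=j$, the density of $Y^t$ with respect to $Q^t$ is $L_t(j)$. Summing over the disjoint events $\{T=t,\hat J=j\}$ gives the following standard relations, in which $u$ is real and $\mathcal A$ is any event determined by $T$:
$$\mathbb P[\mathcal G,\ I_T<\ell-u]\le e^{-u},\tag{14}$$
$$\mathbb E[R_T1_{\mathcal G\cap\mathcal A}]=\mathbb P[\mathcal G^c\cap\mathcal A],\tag{15}$$
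$$\mathbb E[e^{-I_T}1_{\mathcal L^c}]=1-\pi,\qquad \mathbb E[e^{-I_T}]\le1.\tag{16}$$

Next, define
$$\mu_t=I_t-\sum_{i\le t}D(P_{x_i(J)}\|Q),\qquad \tilde I_t=Ct+\mu_t\ge I_t .$$
The process $\mu_t$ is a martingale in the filtration of $(U,J,Y^t)$. Its increments have exponential moments of both signs, because $f_x\le K$ and $\int f_x^{-1}dP_x=1$. By optional stopping, every stopping time $\sigma$ with finite mean satisfies
$$\mathbb E[\mu_\sigma]=0,\qquad \mathbb E[\mu_\sigma^2]=O(\mathbb E[\sigma]).\tag{17}$$
For each $\delta>0$ and a small enough $c_\delta>0$, the processes $\exp(c_\delta(\pm\mu_t-\delta t))$ are supermartingales. Thus
$$V_\delta:=\sup_t(|\mu_t|-\delta t)\quad\text{satisfies}\quad \mathbb P[V_\delta>u]\le2e^{-c_\delta u}.\tag{18}$$

### 2. A Better and a Worse Channel

**Lemma 1.** There are constants $\beta_0\in(0,1)$ and $\kappa<\infty$ with the following property. For each $\beta\in(0,\beta_0]$ there exist a $Q$-reversible Markov kernel $\Pi$ and positive probability densities $g_x,h_x$ with respect to $Q$ such that, for all $x$:

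1. $\Pi g_x=f_x$ and $\Pi f_x=h_x$;
2. $\int f_x^{(1+\beta)/2}\,\Pi\sqrt{g_x}\,dQ\le1$;
3. $\int h_x(h_x/g_x)^p\,dQ\le e^{\kappa p^2\beta^2}$ for all $p\ge1$.

*Proof:* Let $\mathcal B=\{y:\min_xf_x(y)\ge b\}$. By (2), we can fix $b>0$ so small that $Q(\mathcal B)>0$ and no $f_x\not\equiv1$ is almost everywhere constant on $\mathcal B$. A bar denotes the mean under $Q(\cdot\,|\,\mathcal B)$.

The kernel $\Pi$ leaves $y\notin\mathcal B$ unchanged. It replaces $y\in\mathcal B$, with probability $\eta$, by a sample from $Q(\cdot\,|\,\mathcal B)$. This kernel is $Q$-reversible. Set $g_x=h_x=f_x$ off $\mathcal B$, and on $\mathcal B$ set
$$g_x=f_x+\frac{\eta}{1-\eta}(f_x-\bar f_x),\qquad h_x=f_x-\eta(f_x-\bar f_x).$$
For small $\eta$ these are densities, both at least $b/2$ on $\mathcal B$. Property 1 follows by substitution.

If $f_x\equiv1$, then $g_x=h_x=1$ and there is nothing more to prove. Otherwise, drop the index $x$. Uniformly on $\mathcal B$,
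$$\sqrt f\,\Pi\sqrt g=f+\eta\Bigl(\frac{f-\bar f}{2}-f+\sqrt f\;\overline{\sqrt f}\Bigr)+O(\eta^2).$$
Therefore
$$\int\sqrt f\,\Pi\sqrt g\,dQ=1-\eta\,Q(\mathcal B)\operatorname{Var}_{Q(\cdot|\mathcal B)}\bigl(\sqrt f\bigr)+O(\eta^2)\le e^{-\kappa'\eta}$$
for small $\eta$, with one constant $\kappa'>0$ for all such $x$. Since $f^{\beta/2}\le K^{\beta/2}$, the choice $\eta=\beta\log K/(2\kappa')$ gives property 2.

Finally, $|\log(h/g)|=O(\beta)$ uniformly, and
$$\int h\log(h/g)\,dQ\le\int \frac{(h-g)^2}{g}\,dQ=O(\beta^2).$$
Hoeffding's lemma gives property 3. ∎

### 3. The Incorrect Codewords

Set $c_0=\beta_0/16$ and $c_1=256\kappa$.

**Lemma 2.** Let $2\le w\le M^{c_0}$ and $p\ge1$. There is a random variable $A\ge0$ with
$$\mathbb E[A1_{\mathcal L}]\le\pi+\frac1p+\frac3w$$
such that, almost surely, for every $t$ with $I_t\ge\ell/2$,
$$\ell+\log w+1-I_t\le wR_t+A+c_1pt\Bigl(\frac{\log w}{\ell}\Bigr)^2.\tag{19}$$

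*Proof:* Apply Lemma 1 with $\beta=16\log w/\ell$. Let $Y_i'=Y_i$ for $i\le t_0$. For $i>t_0$, draw $Y'_i$ independently from $\Pi(Y_i,\cdot)$. For $t\ge t_0$, put
$$L^g_t(j)=L_{t_0}(j)\prod_{i=t_0+1}^tg_{x_i(j)}(Y'_i),\qquad Z^g_t=\frac1M\sum_jL_t^g(j),$$
and define $L^h_t$ and $Z^h_t$ in the same way. By property 1,
$$\mathbb E[L^g_t(j)\mid U,J,Y^\infty]=L_t(j)\qquad\text{for every }j.\tag{20}$$

Given $(U,J)$, the variables $Y_i'$ with $i>t_0$ are independent with densities $h_{x_i(J)}$. This is where we use that the codewords do not depend on the outputs. Hence $Z^h_t$ is the density of $Y'^t$ given $U$. The posterior probability of $j$ given $(U,Y'^t)$ is $L^h_t(j)/(MZ^h_t)$.

We now apply Ville's inequality three times. All suprema are over $t\ge t_0$.

*First,* $\mathcal L$ is determined by $(U,Y'^{t_0})$. So $1_{\mathcal L}/Z^h_t$ is a martingale of mean $\pi$ in the filtration of $(U,Y'^t)$. Hence
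$$A_1:=\sup_t[-\log Z^h_t]^+\quad\text{satisfies}\quad\mathbb E[A_11_{\mathcal L}]\le\pi .$$

*Second,* by property 3, the process
$$\bigl(L^h_t(J)/L^g_t(J)\bigr)^pe^{-\kappa p^2\beta^2t}$$
is a supermartingale of mean at most one in the filtration of $(U,J,Y'^t)$. Its conditional expectation given $(U,Y'^t)$ is a supermartingale in the smaller filtration. The form of the posterior gives
$$\mathbb E\bigl[L^g_t(J)/L^h_t(J)\bigm| U,Y'^t\bigr]=Z^g_t/Z^h_t .$$
By Jensen's inequality, the latter supermartingale is therefore at least $(Z^h_t/Z^g_t)^pe^{-\kappa p^2\beta^2t}$. Hence
$$A_2:=\sup_t\bigl[\log(Z^h_t/Z^g_t)-\kappa p\beta^2t\bigr]^+\quad\text{satisfies}\quad\mathbb E[A_2]\le1/p .$$

*Third,* let
$$\Delta_t=\log\frac{L^g_t(J)}{L_t(J)}+\beta(I_t-I_{t_0})=\sum_{i=t_0+1}^t\Bigl(\log g_{x_i(J)}(Y_i')-(1-\beta)\log f_{x_i(J)}(Y_i)\Bigr).$$
By property 2, $e^{\Delta_t/2}$ is a supermartingale starting at one. Hence
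$$A_3:=\sup_t[\Delta_t-2\log w]^+\quad\text{satisfies}\quad\mathbb E[A_3]\le2/w .$$

Suppose now that $I_t\ge\ell/2$. Since $I_i\le i\log K\le\ell/4$ for $i\le t_0$, we have $t>t_0$ and $\beta(I_t-I_{t_0})\ge4\log w$. Thus $L^g_t(J)\le e^{A_3}w^{-2}L_t(J)$, and
$$\frac1M\sum_{j\ne J}L^g_t(j)+\frac{L_t(J)}{Mw^2}\ \ge\ e^{-A_3}Z^g_t\ \ge\ e^{-A_1-A_2-A_3-\kappa p\beta^2t}.$$
Take the conditional expectation given $(U,J,Y^\infty)$, and let $A_0$ be the conditional expectation of $A_1+A_2+A_3$. By (20) and Jensen's inequality,
$$e^{I_t-\ell}\,(R_t+w^{-2})\ge e^{-A_0-\kappa p\beta^2t}.$$
Take logarithms and use $\log y\le wy-1-\log w$. This gives (19) with $A=A_0+1/w$. ∎

### 4. Completion of the Proof

On $\mathcal G\cap\{I_T\ge\ell/2\}$, which is contained in $\mathcal L$, apply (19) with $t=T$ and $p=1$. The right side of (19) is nonnegative. By (15), this event contributes at most
$$w\,\mathbb P[\mathcal G^c\cap\mathcal L]+\frac72+c_1\mathbb E[T]\Bigl(\frac{\log w}{\ell}\Bigr)^2$$
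to the left side of (9). By (14), the event $\mathcal G\cap\{I_T<\ell/2\}$ contributes at most
$$(\ell/2+\log w+1)e^{-\ell/2}\le(\ell+1)e^{-\ell/2}<2 .$$
Adding the two contributions proves (9). ∎

## Appendix C: Proof of Theorem 4

### 1. A Sharp Bound on the Mean Length

**Lemma 3.** As $\ell\to\infty$, uniformly over codes with $\mathbb E[T]\le2\ell/C$,
$$C\,\mathbb E[T]\ge\mathbb P[\mathcal G]\,(\ell+\log\ell)-o(1).$$

*Proof:* Fix $\delta\in(0,1/4)$. Put $w=(1-2\delta)\ell$, $t_1=(1-\delta)\ell/C$, and $V=V_{\delta C/4}$. Since $C\le\log K$, we have $t_1>t_0$. Let
$$\mathcal E=\mathcal G\cap\{I_T\ge\ell/2,\ T\ge t_1\}\subset\mathcal L .$$
If $T<t_1$ and $I_T\ge(1-\delta/2)\ell$, then $V\ge\delta\ell/4$. By (14) and (18), $\mathbb P[\mathcal G\setminus\mathcal E]$ is therefore exponentially small in $\ell$.

By (17), $C\,\mathbb E[T]=\mathbb E[\tilde I_T]$. We split this expectation into three parts.

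On $\mathcal L^c$, the bound $\tilde I_T\ge I_T\ge1-e^{-I_T}$ and (16) give
$$\mathbb E[\tilde I_T1_{\mathcal L^c}]\ge\pi-\mathbb P[\mathcal L].$$

On $\mathcal E$, Lemma 2 with $p=\sqrt\ell$ and (15) give
$$\mathbb E[\tilde I_T1_{\mathcal E}]\ge(\ell+\log w+1)\mathbb P[\mathcal E]-w\,\mathbb P[\mathcal G^c,T\ge t_1]-\pi-o(1).$$

On $\mathcal L\setminus\mathcal E$, suppose first that $V\le\delta Ct_0/4$. Then $\tilde I_T\ge(1-\delta/2)CT$. For large $\ell$ this is at least $1$, and it is at least $w+1$ if $T\ge t_1$. When $V>\delta Ct_0/4$, we use $\tilde I_T\ge-V$, and (18) shows that the loss is $o(1)$. Hence
$$\mathbb E[\tilde I_T1_{\mathcal L\setminus\mathcal E}]\ge\mathbb P[\mathcal L\setminus\mathcal E]+w\,\mathbb P[\mathcal G^c,T\ge t_1]-o(1).$$

The three bounds add up to $(\ell+\log w)\mathbb P[\mathcal E]-o(1)$. Let $\delta\to0$. ∎

### 2. Part (a)

We use the threshold code of [2, Thm. 3] and [1, Thm. 4]. Its codewords have i.i.d. entries with law $P_X$ and are part of $U$. It stops at the first frame in which some $\log L_t(j)$ is at least $\gamma>0$, and outputs such a $j$.

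Let $T_\gamma$ be the first multiple of $n$ with $I_t\ge\gamma$. The overshoot is at most $n\log K$. Ville's inequality for the incorrect codewords and Wald's identities give
$$T\le T_\gamma,\qquad \mathbb P[\mathcal G^c]\le Me^{-\gamma},\qquad \mathbb E[T_\gamma]=\frac\gamma C+O(1),\qquad \operatorname{Var}(T_\gamma)=O(1+\gamma).\tag{21}$$

For every code, (14), (16), and (17) give
$$C\,\mathbb E[T]\ge\mathbb E[I_T]\ge\mathbb P[\mathcal G]\,\ell-2.$$
Thus $0\le\log M^*=O(N)$. This proves (10) when $N$ is bounded, and also when $\log(1/\epsilon)\ge cN$ for a fixed $c>0$. So assume that $N$ is large and $\log(1/\epsilon)\le cN$, with $c$ small.

*Lower bound.* Put $\epsilon'=1/(N+1/\epsilon)$ and $\gamma=\ell+\log(1/\epsilon')$. As in [2], run the threshold code with probability $(1-\epsilon)/(1-\epsilon')$, and otherwise stop after one frame. The error probability is at most $\epsilon$. Since $N\epsilon'\le1$, (21) shows that $\mathbb E[T]\le N$ for $\gamma=NC/(1-\epsilon)-O(1)$. This is the lower bound in (10). In particular, $\log M^*\ge NC/2$.

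*Upper bound.* For a code of size $M^*$, Lemma 3 gives
$$\ell+\log\ell\le \frac{NC}{1-\epsilon}+o(1).\tag{22}$$
This suffices if $\epsilon\ge1/N$. If $\epsilon<1/N$, apply Theorem 3 with $w=1/\epsilon$, and use $\mathbb E[I_T1_{\mathcal G^c}]\ge-1$ from (16). We obtain
$$CN\ge(1-\epsilon)\Bigl(\ell+\log\frac1\epsilon\Bigr)-8-O\Bigl(\frac{\log^2(1/\epsilon)}N\Bigr),$$
which completes (10). ∎

### 3. Part (b)

The upper bound follows from (22). For the lower bound we keep the random codebook, but let the threshold depend on the codeword.

Fix $\delta\in(0,1)$. Put $t_2=\lfloor\ell/C-\ell^{3/4}\rfloor$ and $\gamma=\ell+\log\ell-\log r_K$. Let $F(\cdot\,|\,Y^{t_2})$ be the conditional distribution function of $I_{t_2}$ given $Y^{t_2}$, averaged over the codebook. Define
$$\phi_j=F\bigl(\log L_{t_2}(j)\bigm|Y^{t_2}\bigr),\qquad \gamma_j=\gamma+\log\max(\phi_j,\delta),$$
$$T_j=\inf\{t\ge t_2:\log L_t(j)\ge\gamma_j\}.$$
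The decoder stops at $\min_jT_j$ and outputs a minimizer. Let $\xi=I_{T_J}-\gamma_J\ge0$ be the overshoot of the correct codeword.

*Error probability.* Let $X$ and $X'$ be conditionally independent given $Y$, each having with $Y$ the joint law of the transmitted codeword and the output. Write $I,\phi,\hat T,\xi$ for the quantities computed from $X$, where $\hat T$ is the crossing time. Primes denote the same quantities computed from $X'$. The union bound and a change of measure give
$$\epsilon':=\mathbb P[\mathcal G^c]\le M\,\mathbb E\bigl[e^{-I_{\hat T}}1\{\hat T\le \hat T'\}\bigr]=Me^{-\gamma}\,\mathbb E\Bigl[\frac{e^{-\xi}\,1\{\hat T\le\hat T'\}}{\max(\phi,\delta)}\Bigr].\tag{23}$$

After time $t_2$, each walk has to climb a distance of order $\ell^{3/4}$. By Wald's identities,
$$C(\hat T'-\hat T)=I_{t_2}-I'_{t_2}+O_{\mathbb P}(\ell^{3/8}).$$
The difference $I_{t_2}-I_{t_2}'$ is a sum of $t_2$ centered i.i.d. variables. Their variance is positive: otherwise (2) would force all $f_x$ with $P_X(x)>0$ to coincide, giving $C=0$.

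By the central limit theorem, $\mathbb P[I_{t_2}=I'_{t_2}]\to0$. Also, the indicator in (23) equals $1\{I'_{t_2}\le I_{t_2}\}$ with probability $1-o(1)$. Given $(X,Y)$, the latter indicator has mean $\phi$. The integrand in (23) is at most $1/\delta$, so
$$\ell\epsilon'\le r_K\,\mathbb E[e^{-\xi}]+o(1).\tag{24}$$

*Mean length.* The randomized probability integral transform couples $\phi$ with a uniform variable on $[0,1]$. Their mean distance is at most $\mathbb P[I_{t_2}=I'_{t_2}]=o(1)$. Hence $\mathbb E[\log\max(\phi,\delta)]\to\delta-1$, and Wald's identity gives
$$C\,\mathbb E[T_J]=\gamma+\delta-1+\mathbb E[\xi]+o(1).\tag{25}$$
Moreover, $\xi\le\log K+[I_{t_2}-\gamma_J]^+$. By a fourth-moment bound, the last term has mean $O(\ell^2/\ell^{9/4})=o(1)$.

The convex function $\chi(y)=y-\log r_K+r_Ke^{-y}$ equals $1+\omega(K)$ at both $y=0$ and $y=\log K$, and $\chi'\le1$. Thus
$$\mathbb E[\chi(\xi)]\le1+\omega(K)+o(1).$$

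Run this code with probability $(1-\epsilon)/(1-\epsilon')$, and otherwise stop at time zero. The error probability is at most $\epsilon$. By (24) and (25),
$$\frac{C\,\mathbb E[T]}{1-\epsilon}\le C\,\mathbb E[T_J]+\ell\epsilon'+o(1)\le\ell+\log\ell+\omega(K)+\delta+o(1).$$
Solving for $\ell$ and letting $\delta\to0$ proves (11). ∎

## Appendix D: Proofs of Theorem 2 and Corollary 1

### 1. Three Queuing Lemmas

Consider a random variable $S\ge0$ with $\rho=a\mathbb E[S]<1$, and an event $\mathcal G$. Define
$$\nu(du)=a\,\mathbb P[S>u]\,du\quad(u\ge0),\qquad \Gamma(x)=\sum_{j\ge0}\nu^{*j}\bigl([0,x)\bigr).$$
Let $W$ be independent of $(S,\mathcal G)$, with law $(1-\rho)\sum_j\nu^{*j}$. This is the Pollaczek–Khinchine waiting-time law of an $M/G/1$ queue. Put
$$\Psi(S,\mathcal G)=\mathbb P[W+S<1,\ \mathcal G]=(1-\rho)\,\mathbb E[\Gamma(1-S)1_{\mathcal G}].$$
Since $\nu$ has density at most $a$, we have $\Gamma(x)\le e^a$ for $x\le1$.

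**Lemma 4.** Uniformly over stable codes, $1-P_{\rm dv}=\Psi(T/d_0,\mathcal G)+O(1/d_0)$.

*Proof:* Put $\zeta=n/d_0$, so that $n\lambda=a\zeta$. In (13), $\mathbb P[H\ne0]\le a\zeta$, so we may drop $H$.

By (12), $W_{\rm d}$ has law $(1-\rho)\sum_j\nu_0^{*j}$, where $\nu_0(\{i\})=\mathbb P[B_1>i]\le a\zeta$. Separating the frames with exactly one arrival gives
$$\bigl|\nu_0(\{i\})-a\zeta\,\mathbb P[\tau>i]\bigr|\le(a\zeta)^2.$$
Spread each mass $\nu_0(\{i\})$ uniformly over $[i\zeta,(i+1)\zeta)$. The resulting measure $\nu_1$ has density at most $a$, and this density is within $a^2\zeta$ of that of $\nu$.

For $0<x\le1$ and $j\ge1$, it follows that
$$\bigl|\nu_1^{*j}([0,x))-\nu^{*j}([0,x))\bigr|\le \frac{j\,a^{j+1}\zeta}{j!}.$$
Spreading increases a sum of $j$ terms by less than $j\zeta$. Therefore
$$0\le\nu_0^{*j}(\{i:i\zeta<x\})-\nu_1^{*j}([0,x))\le\frac{a^j\bigl((x+j\zeta)^j-x^j\bigr)}{j!}\le\frac{\zeta j^2a^j(1+j\zeta)^{j-1}}{j!}.$$
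Once $ea\zeta\le1/2$, both bounds sum over $j$ to $O(\zeta)$. Apply this with $x=1-T/d_0$. ∎

**Lemma 5.** If $0\le S'\le S$ and $a\mathbb E[S]<1$, then for every $u>0$,
$$\Psi(S',\mathcal G)-\Psi(S,\mathcal G)\ge a\,\mathbb E[S-S']\;\mathbb P[\mathcal G,S'<1]\;\bigl(a\,\mathbb E[[S'-u]^+]\bigr)^{\lceil1/u\rceil}.$$

*Proof:* Primes refer to $S'$, and hats denote Laplace transforms. We may assume $\rho>\rho'$. Write $\nu=\nu'+(\rho-\rho')\nu''$, where $\nu''$ is a probability measure. With $r=(\rho-\rho')/(1-\rho')$,
$$\hat W=\frac{1-\rho}{1-\hat\nu}=\hat W'\cdot\frac{1-r}{1-r\,\hat\nu''\hat W'} .$$
So $W$ is distributed as $W'+\Xi$, where $\Xi\ge0$ is independent of $W'$. With probability $r$, the variable $\Xi$ contains an independent copy of $W'$ as a summand.

The event $\{W'=0,\ \Xi\ge1,\ S'<1\}\cap\mathcal G$ counts toward $\Psi(S',\mathcal G)$ but not toward $\Psi(S,\mathcal G)$. The difference is therefore at least
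$$(1-\rho')\,r\,\mathbb P[W'\ge1]\,\mathbb P[\mathcal G,S'<1].$$
Finally, $W'$ is a geometric sum. Its first $\lceil1/u\rceil$ terms are present and are all at least $u$ with probability $\nu'([u,\infty))^{\lceil1/u\rceil}$, and $\nu'([u,\infty))=a\,\mathbb E[[S'-u]^+]$. ∎

**Lemma 6.**

(a) Suppose that $S=0$ off $\mathcal G$. Let $q=\mathbb P[\mathcal G]>0$, $\bar s=\mathbb E[S\,|\,\mathcal G]$, and $v=\operatorname{Var}(S\,|\,\mathcal G)$, with $aq\bar s<1$. Uniformly for $\bar s$ in a compact subset of $(0,1)$,
$$-O\Bigl(v+\min\Bigl\{\sqrt v,\frac{v}{|1-2\bar s|}\Bigr\}\Bigr)\le\Psi(S,\mathcal G)-\psi(q,\bar s)\le O(v).$$

(b) The functions $\psi(q,\cdot)$ and $\Phi$ are Lipschitz on $(0,1)$, uniformly in $q$. Also $\Phi>0$, $\Phi(0+)=1$, and $\Phi(1-)=\Phi_1$. On each compact subinterval there is $c>0$ such that $\Phi(s')-\Phi(s)\ge c(s-s')$ for $s'<s$.

*Proof:* Let $\Sigma_i$ be a sum of $i$ independent copies of $S$ given $\mathcal G$. The measure $\nu$ is $aq$ times a mixture of Lebesgue measures on intervals $[0,S]$. Inclusion–exclusion for the part of a box below a hyperplane gives
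$$\Psi=q(1-aq\bar s)\sum_{j\ge0}\frac{(aq)^j}{j!}\sum_{i=0}^j(-1)^i\binom ji\,\mathbb E\bigl[([1-\Sigma_{i+1}]^+)^j\bigr],\tag{26}$$
where $([y]^+)^0$ means $1\{y>0\}$. Replacing $\Sigma_{i+1}$ by $(i+1)\bar s$ and summing over $j$ gives $\psi(q,\bar s)$; this is Erlang's formula. We bound the error of the replacement term by term.

- For $j\ge2$, the function $([1-y]^+)^j$ has a $j^2$-Lipschitz derivative on $y\ge0$. The total error is at most $v\sum_j(2a)^jj^2(j+1)/j!=O(v)$.
- For $j=0$, Chebyshev's inequality gives the error $O(v)$.
- For $j=1$, a variable $X$ with mean $m$ and variance $v'$ satisfies $0\le\mathbb E[[X]^+]-[m]^+\le\min\{\sqrt{v'},v'/|m|\}$. Apply this to $1-\Sigma_1$ and $1-\Sigma_2$. The second enters (26) with a negative sign.

This proves (a).

The Lipschitz property follows term by term from the series for $\psi$. The sum in (5) equals $\Gamma(1-s)\in[1,e^a]$, where $\Gamma$ is built from $\nu(du)=aq\,1\{u<s\}\,du$. This gives $\Phi>0$ and $\Phi(0+)=1$. For $s>1/2$ the sum is $e^{aq(1-s)}$, so $\Phi(1-)=\Phi_1$.

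A maximizer $q$ at $s$ satisfies
$$q\ge\Phi(s),\qquad 1-aqs\ge e^{-a}\Phi(s).\tag{27}$$
Apply Lemma 5 with $\mathbb P[\mathcal G]=q$, $S=s1_{\mathcal G}$, $S'=s'1_{\mathcal G}$, and $u=s'/2$. This gives the last claim. ∎

### 2. The Lower Bound (6)

Put $m=\min_{\mathcal I}\Phi>0$, and consider any stable code. Then $\mathbb E[T]<d_0/a$. Let $q=\mathbb P[\mathcal G]$. Since $P_{\rm dv}\ge1-q$, we may assume $q\ge m$. Let
$$x=\mathbb E[T1_{\mathcal G^c}]$$
be the mean time spent on incorrect decisions.

Fix $\delta\in(0,1)$, to be chosen below. The $O(\cdot)$ terms may depend on $\delta$. Put $w=\delta t_0$ and $\gamma=\ell+\log w=Cd_0s_0+O(1)$. By Markov's inequality, $w\,\mathbb P[\mathcal G^c,T>t_0]\le\delta x$. Theorem 3 therefore gives
$$\mathbb E\bigl[[\gamma-I_T]^+1_{\mathcal G}\bigr]\le\delta x+O(1).\tag{28}$$

Let $T'$ be the minimum of $T$ and the first time at which $\tilde I_t\ge\gamma$. Then
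$$CT'=\tilde I_{T'}-\mu_{T'},\qquad \gamma-[\gamma-I_T]^+\le\tilde I_{T'}\le\gamma+C+\log K.\tag{29}$$
By (17) and (18),
$$\mathbb E[\mu_{T'}1_{\mathcal G}]=-\mathbb E[\mu_{T'}1_{\mathcal G^c}]\le\delta x+O(1).$$
Combining this with (28) and (29),
$$C\,\mathbb E[T'1_{\mathcal G}]\ge q\gamma-2\delta x-O(1).$$
Also, (14), (17), and (29) give $\mathbb E[(CT'-\gamma)^21_{\mathcal G}]=O(d_0)$.

Put $S=T/d_0$ and $S'=T'1_{\mathcal G}/d_0\le S$. The mean $\bar s$ and variance $v$ of $S'$ given $\mathcal G$ satisfy
$$v=O(1/d_0),\qquad \bar s=s_0+O(d_0^{-1/2}),\qquad \bar s\ge s_0-\frac{2\delta x}{mCd_0}-O(1/d_0).$$

Apply Lemma 5 with $u=\frac12\min\mathcal I$. For large $d_0$,
$$\mathbb P[\mathcal G,S'<1]\ge \frac m2,\qquad \mathbb E[[S'-u]^+]\ge \frac{mu}2,\qquad \mathbb E[S-S']\ge \frac x{d_0}.$$
Hence
$$\Psi(S,\mathcal G)\le\Psi(S',\mathcal G)-\frac{c_2x}{d_0}.$$
By Lemma 6,
$$\Psi(S',\mathcal G)\le\Phi(\bar s)+O(1/d_0)\le\Phi(s_0)+\frac{c_3\delta x}{d_0}+O(1/d_0).$$
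The constants $c_2,c_3>0$ depend neither on $\delta$ nor on the code. Choose $\delta\le c_2/c_3$. Then $\Psi(S,\mathcal G)\le\Phi(s_0)+O(1/d_0)$, and Lemma 4 gives (6). ∎

### 3. The Upper Bound in (7)

Let $q$ maximize $\psi(\cdot,s_0)$. On an event $\mathcal G_0$ of probability $q$, decided by $U$ independently of the codebook, use the threshold code with $\gamma=\ell+\log d_0=Cd_0s_0$. Otherwise, stop after one frame. Put
$$S_1=\frac{T_\gamma}{d_0}1_{\mathcal G_0},\qquad S_2=S_1+\frac n{d_0}1_{\mathcal G_0^c}\ge \frac T{d_0}.$$
By (21), $\mathbb P[\mathcal G_0\setminus\mathcal G]\le1/d_0$. Given $\mathcal G_0$, the variable $S_1$ has mean $s_0+O(1/d_0)$ and variance $O(1/d_0)$. By (27), $a\mathbb E[S_2]<1$ for large $d_0$, so the code is stable.

Lemma 5 now gives
$$\Psi(T/d_0,\mathcal G)\ge\Psi(S_2,\mathcal G_0)-\frac1{d_0}\ge\Psi(S_1,\mathcal G_0)-\frac{1+nae^a}{d_0}.$$
In the last step, passing from $S_1$ to $S_2$ increases $\Gamma$ and lowers $1-\rho$ by at most $an/d_0$.

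By Lemma 6, $\Psi(S_1,\mathcal G_0)\ge\Phi(s_0)-O(1/d_0)$ if $1/2\notin\mathcal I$. In general, the same bound holds with error $O(d_0^{-1/2})$. Lemma 4 completes the proof of Theorem 2. ∎

### 4. Proof of Corollary 1

A code for $k+1$ bits becomes a code for $k$ bits if $U$ supplies the last bit. This preserves the law of $\tau$ and can only enlarge $\mathcal G$. Hence $P^*_{\rm dv}$ is nondecreasing in $k$.

Let $\mathcal I$ be a small interval around $\theta$, and let $c$ be a large constant. By (6) and Lemma 6(b), $P^*_{\rm dv}>\epsilon$ when $s_0\in\mathcal I$ and $s_0\ge\theta+c/d_0$. By monotonicity, the same holds for all larger $k$.

If $\theta\ne1/2$, then (7) gives $P^*_{\rm dv}<\epsilon$ when $s_0\in\mathcal I$ and $s_0\le\theta-c/d_0$. If $\theta=1/2$, this holds for $s_0\le\theta-c/\sqrt{d_0}$. Solving for $k$ proves the corollary. ∎
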